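\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\renewcommand{\aa}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\pol}{\mathcal{P}^g}
\newcommand{\reg}{\mathcal{R}^g}
\newcommand{\ct}{\mathcal{T}^g}
\DeclareMathOperator{\resultant}{resultant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title[Whitham flows through arbitrary singularities]{Whitham flows through arbitrary singularities of hyperelliptic spectral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

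\begin{document}
\begin{abstract}
We study the period preserving Whitham flows of a real hyperelliptic curve with a meromorphic differential at the points where these flows are singular. The curve may have singularities of any order, and the singular roots may be real. We prove that the isoperiodic set is always a manifold. If the polynomial defining the flow does not vanish at the singular roots, we determine all incoming and outgoing trajectories; the only obstruction to passing through is a parity condition at the real roots. Every continuous Whitham flow passes through a given point if and only if no singular root is real.
\end{abstract}
\maketitle

\section{Introduction}
In 1965, Whitham~\cite{W} derived the equations which govern slow modulations of periodic waves of the KdV equation. Flaschka, Forest and McLaughlin~\cite{FFM} recognised them as equations for abelian differentials on a varying hyperelliptic curve. The spectral curve of a periodic finite type solution of the KdV, NLS or sinh-Gordon equation carries a distinguished differential $\omega$, the logarithmic derivative of the Floquet multiplier. The curve and the differential are encoded in two polynomials $a$ and $b$. Grinevich and Schmidt~\cite{GS} used the Whitham equations to move these data while keeping all periods of $\omega$ fixed. The direction of the motion is prescribed by a third polynomial $c$, which may depend on $(a,b)$. These flows are related to the coordinates of Marchenko and Ostrovskii~\cite{MO}, and they have become a tool for classifying surfaces of constant mean curvature~\cite{HKS2,KSS}.

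The Whitham vector field has poles at common roots of $a$ and $b$. Hauswirth, Kilian and Schmidt~\cite[Theorem~3]{HKS} showed that some integral curve passes continuously through such a point, under three assumptions: all roots of $a$ are simple, no common root is real, and $c$ is smooth and does not vanish at the common roots. We determine what happens without each of them. Near a root of $a$ of order $k$ the differential $\omega$ has a primitive $f\sqrt a$, where $f$ vanishes to some order $\ell$. We call the root \emph{singular} if $\ell\ge1$, and prove the following for all $k$ and $\ell$.
\begin{enumerate}
\item[(A)] The isoperiodic set is a real analytic manifold. In~\cite[Theorem~2]{HKS} this is shown when there is no singular root.
\item[(B)] Let $c$ be continuous and non-zero at the \emph{real} singular roots. Then an integral curve passes through $(a,b)$ if and only if there is no real root with both $k$ and $\ell$ odd. Nothing is assumed at the non-real roots.
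\item[(C)] The remaining assumption in (B) is needed. Whenever there is a real singular root, some smooth $c$ has no incoming and no outgoing integral curve.
\item[(D)] If $c$ is smooth and non-zero at all singular roots, there are finitely many incoming and outgoing integral curves. We count them, and show that they are smooth in a fractional power of time. A conjugate pair of singular roots contributes the factor $\binom{k+\ell}{k}$ to the count.
\end{enumerate}
In particular, in the situation of~\cite[Theorem~3]{HKS} there are exactly $\prod(\ell+1)$ trajectories in each direction, with one factor for each conjugate pair of common roots.

From~\cite{HKS} we take the framework, and the idea of combining a blow up with the stable manifold theorem. The new ingredient is a normal form in terms of weighted power sums of the roots of $a$ and $f$. Such power sums, and the finiteness of the map they define, occur in the work of Sergeev and Veselov~\cite{SV}. Singular sectors of dispersionless hierarchies have been described through hodograph equations in~\cite{KK,KMM}. The real case $k=\ell=1$ is an instance of the standard impasse point of Rabier and Rheinboldt~\cite{RR}. For sinh-Gordon curves with two differentials, the isoperiodic sets were recently shown to be manifolds under nondegeneracy conditions, by Hasse, Ogilvie and Schmidt~\cite{HOS} at smooth curves and by Ogilvie~\cite{O} at curves with nodes on the unit circle. Here, as in~\cite{HKS}, there is one differential.

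\subsection{Outline of Paper}
Section~\ref{sec:spectral} introduces the spectral data, the isoperiodic set and the Whitham flow. We prove (A) as Theorem~\ref{thm:manifold} in Section~\ref{sec:manifold}. Section~\ref{sec:model} studies the power sum map, and Theorem~\ref{thm:normal} in Section~\ref{sec:normal} expresses the flow in terms of it. Section~\ref{sec:flow} contains the classification (D) as Theorem~\ref{thm:count} and the main Theorem~\ref{thm:main}, which is (B). Finally, Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp} proves (C).

\section{Hyperelliptic spectral curves and their deformations}\label{sec:spectral}
\subsection{Spectral data}
We follow~\cite[Section~3]{HKS}. Fix $g$ and $(\aa,\bb)\in\{0,1\}^2$. The values $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$ belong to KdV, NLS, sinh-Gordon and non-conformal harmonic maps to $\mathbb S^3$. Put $\calS=\{\infty\}$ for $\bb=0$ and $\calS=\{0,\infty\}$ for $\bb=1$, and
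\[
d=2g+(1-\aa)(1-\bb),\qquad e=g+1+\aa\bb .
\]
We assume $d\ge1$. Polynomials $a$ and $b$ of degrees $d$ and $e+\bb-1$ without roots in $\calS$ define the curve $\nu^2=\lambda^{(1-\aa)\bb}a(\lambda)$ and the differential
\[
\omega=\frac{b\,d\lambda}{\lambda^{\bb+\aa\bb}\nu}=\frac ba\,\phi\,\frac{d\lambda}{\lambda^\bb},\qquad\text{where }\phi=\lambda^{-\bb}\nu .
\]
It has double poles at the \emph{marked points}, which are the points over $\calS$. A function is called \emph{odd} if it changes sign under $\nu\mapsto-\nu$. An odd meromorphic function $G(\lambda)\phi/a$ has at most simple poles at the marked points if and only if $G=O(\lambda^e)$ at $\infty$ and, for $\bb=1$, $G$ is holomorphic at $0$. For a function $f$ of $\lambda$ we have
\begin{equation}\label{eq:D}
d(f\phi)=\frac{D_af}{a}\,\phi\,\frac{d\lambda}{\lambda^\bb},\qquad D_af=\lambda^\bb\big(af'+\tfrac12a'f\big)-\tfrac12(\bb+\aa\bb)af .
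\end{equation}
The operator $D_a$ is injective on holomorphic functions near a root of $a$, since $f\phi$ vanishes there.

Let $\rho$ be one of the involutions $\lambda\mapsto\bar\lambda$, $\bar\lambda^{-1}$, $-\bar\lambda^{-1}$, and let $\varepsilon=1$, $-1$, $(-1)^g$ accordingly. The last two require $\bb=1$, and the third requires $\deg b$ to be even. For a polynomial $p$ put $p^*=\overline{p\circ\rho}$ in the first case and $p^*=\lambda^{\deg p}\,\overline{p\circ\rho}$ in the others. We call $a$ \emph{normalised} if it is monic in the first case, and if the product of its highest and lowest coefficients is $1$ in the others. The \emph{real} pairs are the fixed points of
\begin{equation}\label{eq:real}
(a,b)\mapsto(a^*,\varepsilon b^*).
\end{equation}
The map $\rho$ lifts to an anti-holomorphic isomorphism between the curves of $a$ and $a^*$. It pulls back $\bar\omega$ to a unimodular multiple of the differential of $(a^*,\varepsilon b^*)$. Neither the formula for the lift nor this factor depends on $(a,b)$.

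Let $\pol$ be the space of real pairs with normalised $a$ for which $\omega$ has no residues at the marked points. Let $\reg\subset\pol$ be the subset where $b/a$ has at most simple poles, and $\ct\subset\reg$ the subset where $a$ and $b$ have no common root.

From now on we fix $(a,b)\in\reg$. Let $\lambda_m$ be the distinct roots of $a$ and $k_m$ their orders. Termwise integration gives a unique holomorphic function $f_m$ near $\lambda_m$ with $D_af_m=b$, so that $\xi_m=f_m\phi$ is a primitive of $\omega$. Let $\ell_m$ be the order of $f_m$ at $\lambda_m$ and put $n_m=k_m+\ell_m$. By~\eqref{eq:D}, $b$ has order $n_m-1$ at $\lambda_m$. Hence
\begin{equation}\label{eq:degree}
\sum_m(n_m-1)\le\deg b\le e .
\end{equation}

\begin{definition}
The root $\lambda_m$ is \emph{singular} if $\ell_m\ge1$, and \emph{real} if $\rho(\lambda_m)=\lambda_m$. It is \emph{obstructive} if it is real and both $k_m$ and $\ell_m$ are odd.
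\end{definition}
If $a$ has only simple roots, then the singular roots are the common roots of $a$ and $b$.

\subsection{The isoperiodic set}
Choose local parameters $z_m$ centred at $\lambda_m$, with $z_{m'}\circ\rho=\bar z_m$ whenever $\rho(\lambda_m)=\lambda_{m'}$. We scale them so that the discs $U_m=\{|z_m|<3\}$ have disjoint closures in $\bbP^1\setminus\calS$, and so that $af_m$ is holomorphic on $U_m$ with $\lambda_m$ as its only root. Put $\Omega=\bbP^1\setminus\bigcup_m\{|z_m|\le1\}$.

Objects belonging to a nearby pair $(\tilde a,\tilde b)$ carry a tilde. On $\Omega$ the function $\tilde a/a$ has a square root $\chi$ close to $1$. We identify the two curves over $\Omega$ by $\tilde\phi=\chi\phi$.

\begin{definition}
Let $\calI_\C$ be the set of complex pairs $(\tilde a,\tilde b)$ close to $(a,b)$, with $\tilde a$ normalised, for which there are holomorphic functions $\tilde f_m$ on $U_m$ and an odd meromorphic function $\eta$ over $\Omega$ with
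\[
D_{\tilde a}\tilde f_m=\tilde b,\qquad d\eta=\tilde\omega-\omega,\qquad \eta=\tilde f_m\tilde\phi-f_m\phi\ \text{ over }U_m\cap\Omega .
\]
The \emph{isoperiodic set} $\calI(a,b)\subset\reg$ consists of the real pairs in $\calI_\C$.
\end{definition}
The first condition says that the periods between roots of $\tilde a$ in the same disc vanish. The other two say that the remaining periods are unchanged. So this is the set of~\cite[Definition~2]{HKS}, where $\eta$ appears as the difference of the local primitives. The functions $\tilde f_m$ and $\eta$ are unique. We put $\tilde\xi_m=\tilde f_m\tilde\phi$, and we shrink $\calI(a,b)$ whenever necessary.

\subsection{The Whitham flow}
A polynomial $c$ of degree at most $e$ defines the meromorphic vector field $v_c=\lambda^\bb(c/b)\,\partial_\lambda$ on $\bbP^1$, and $\omega(v_c)=c\phi/a$. We call $c$ real if $v_c$ is $\rho$-invariant. The real polynomials form a real vector space $\calC$ of dimension $e+1$, which is the same for all real $b$. A Whitham flow is specified by a continuous map, also denoted by $c$, from a neighbourhood of $(a,b)$ in $\pol$ to $\calC$.

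\begin{definition}\label{def:curve}
An \emph{integral curve} of $c$ is a continuous curve $t\mapsto(a_t,b_t)$ in $\calI(a,b)$ such that at every point over $\Omega\setminus\calS$
\begin{equation}\label{eq:whitham}
\partial_t\eta_t=\frac{c(a_t,b_t)}{a_t}\,\phi_t=\frac{c(a_t,b_t)}{\lambda^{\aa\bb}\nu_t}.
\end{equation}
If $(a_0,b_0)=(a,b)$, the curve is called \emph{outgoing}, \emph{incoming} or \emph{passing} when it is defined on $[0,\epsilon)$, $(-\epsilon,0]$ or $(-\epsilon,\epsilon)$, respectively.
\end{definition}
An incoming and an outgoing curve join to a passing curve. The incoming curves of $c$ are the time reversals of the outgoing curves of $-c$.

Equation~\eqref{eq:whitham} is the defining equation of the flow in~\cite[Section~4.1]{HKS}. For differentiable curves in $\calI(a,b)\cap\ct$ it is equivalent to its exterior derivative
\begin{equation}\label{eq:poly}
2a\dot b-\dot ab=\lambda^\bb(2ac'-a'c)-(\bb+\aa\bb)ac ,
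\end{equation}
which defines a vector field on $\ct$. Suppose that $a$ has simple roots. Then a continuous family through $(a,b)$ which solves~\eqref{eq:poly} in $\ct$ for $t\ne0$ has constant periods, and is an integral curve in our sense. Thus Definition~\ref{def:curve} includes all families considered in~\cite[Theorem~3]{HKS}.

For the polynomial $c(a,b)$ we define numbers $\kappa_m$ by
\[
v_c=\big(\kappa_mz_m^{1-n_m}+O(z_m^{2-n_m})\big)\,\partial_{z_m}.
\]
Then $\kappa_m\ne0$ if and only if $c(a,b)$ does not vanish at $\lambda_m$. In this case we simply say that $c$ does not vanish at $\lambda_m$. At a real root $\kappa_m$ is real. At an obstructive root $n_m$ is even, so the sign of $\kappa_m$ is independent of $z_m$. It is negative when $v_c$ points towards $\lambda_m$ along the fixed circle of $\rho$.

\section{Smoothness of the isoperiodic set}\label{sec:manifold}
For fixed $\tilde a$, finding $\eta$ and the $\tilde f_m$ is a linear Cousin problem. We solve it and then apply the implicit function theorem. The inequality~\eqref{eq:degree} guarantees full rank.

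\begin{theorem}\label{thm:manifold}
For every $(a,b)\in\reg$ the set $\calI(a,b)$ is a real analytic submanifold of $\pol$ of dimension $e+1=g+2+\aa\bb$, on which $\eta$ and $\tilde f_m$ depend analytically. For each tangent vector at a point $(\tilde a,\tilde b)$ there is a unique $c\in\calC$ with $\dot\eta=c\tilde\phi/\tilde a$.
\end{theorem}
\begin{proof}
Let $\tilde a$ be normalised and close to $a$, and put $h_m=af_m/\chi$ on the annulus $U_m\cap\Omega$. There is a unique holomorphic function $H$ on $\Omega$ with $H(\infty)=0$ such that each $H+h_m$ extends holomorphically to $U_m$. It is a sum of Cauchy integrals of the $h_m$, and so depends holomorphically on $\tilde a$. For a polynomial $r$ of degree at most $e$ put
\begin{equation}\label{eq:ansatz}
\eta=\frac{r+H}{a}\,\tilde\phi,\qquad\tilde f_m=\frac{r+H+h_m}{a}.
\end{equation}
Then $\eta=\tilde f_m\tilde\phi-f_m\phi$ over the annuli. Let $Q=\bigoplus_m\calO_{\lambda_m}/(a)\simeq\C^d$, and let $\Psi(\tilde a,r)\in Q$ be the class of $(r+H+h_m)_m$. The $\tilde f_m$ are holomorphic if and only if $\Psi(\tilde a,r)=0$. By~\eqref{eq:D}, over $\Omega$ we have
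\[
\omega+d\eta=\frac{B}{\tilde a}\,\tilde\phi\,\frac{d\lambda}{\lambda^\bb}\qquad\text{with}\qquad B=b\chi+D_{\tilde a}\Big(\frac{r+H}{a}\Big)=O(\lambda^{e+\bb-1}).
\]
If $\Psi=0$, then $B$ extends to $U_m$ as $D_{\tilde a}\tilde f_m$. In this case $B$ is a polynomial $\tilde b$, and $(\tilde a,\tilde b)$ satisfies the conditions defining $\calI_\C$.

Conversely, let $(\tilde a,\tilde b)\in\calI_\C$. Then $\eta$ has at most simple poles at the marked points and no other poles. So $a\eta/\tilde\phi$ is the sum of a polynomial $r$ of degree at most $e$ and a holomorphic function on $\Omega$ vanishing at $\infty$. By uniqueness the latter is $H$. Hence every element of $\calI_\C$ is of the form~\eqref{eq:ansatz}.

We now linearise $\Psi$ at $(a,0)$. At $\tilde a=a$ the function $h_m=af_m$ and its variation $\dot h_m=-\frac12f_m\dot a$ are holomorphic on $U_m$. Hence $H=\dot H=0$, and
\[
d\Psi(\dot a,\dot r)=\big(\dot r-\tfrac12f_m\dot a\big)_m\in Q .
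\]
The tangent space of the normalised polynomials is complementary to $\C a$, so $\dot a$ runs through all of $Q$. It follows that $d\Psi$ is onto if the polynomials $\dot r$ map onto $\bigoplus_m\calO_{\lambda_m}/(a,f_m)$. By~\eqref{eq:degree} this space has dimension
\[
\sum_m\min(k_m,\ell_m)\le\sum_m(n_m-1)\le e .
\]
So $d\Psi$ is onto by Hermite interpolation. Near $(a,0)$ the set $\Psi^{-1}(0)$ is therefore a complex manifold of dimension $e+1$.

Next we recover $r$ from $(\tilde a,\tilde b)$. Fix $\deg b+1$ points of $\Omega\cap\C$. The map which sends $r$ to $\Psi$ and to the values of $B$ at these points is affine, and depends holomorphically on $\tilde a$. At $\tilde a=a$ its linear part is injective. Indeed, if $r$ lies in the kernel, then $a$ divides $r$, and $D_a(r/a)$ is a polynomial of degree at most $\deg b$ with $\deg b+1$ roots. Hence $D_a(r/a)=0$ and $r=0$. For $\tilde a$ near $a$ the linear part thus has a left inverse depending holomorphically on $\tilde a$. On $\Psi^{-1}(0)$ this expresses $r$ as a holomorphic function of $(\tilde a,\tilde b)$ which vanishes at $(a,b)$. Consequently $(\tilde a,r)\mapsto(\tilde a,\tilde b)$ embeds a neighbourhood of $(a,0)$ in $\Psi^{-1}(0)$ onto a neighbourhood of $(a,b)$ in $\calI_\C$.

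The lift of $\rho$ respects the identification $\tilde\phi=\chi\phi$. Pulling back $\bar\eta$ and the conjugates of the $\tilde\xi_m$ shows that the anti-holomorphic involution~\eqref{eq:real} preserves $\calI_\C$. Its fixed point set $\calI(a,b)$ is a real analytic manifold of real dimension $e+1$.

Finally, for a tangent vector the function $c=\tilde a\dot\eta/\tilde\phi$ is holomorphic on $\Omega\cap\C$ and of order $O(\lambda^e)$ at $\infty$. It extends to $U_m$ as $\tilde a\dot f_m+\frac12\tilde f_m\dot a$, so it is a polynomial of degree at most $e$. It is real because $\dot\eta=\tilde\omega(v_c)$ has the same symmetry under $\rho$ as $\tilde\omega$.
\end{proof}

\section{The power sum map}\label{sec:model}
Let $k\ge1$, $\ell\ge0$ and $n=k+\ell$. For monic polynomials $A(z)$ and $P(z)$ of degrees $k$ and $\ell$, with roots $\alpha_i$ and $\beta_i$, put
\[
p_j=\sum_{i=1}^k\alpha_i^j+2\sum_{i=1}^\ell\beta_i^j .
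\]
These are the power sums of the roots of $AP^2$. Let $V_{k,\ell}^\C\simeq\C^{n-1}$ be the space of pairs $(A,P)$ with $p_1=0$, with origin $(z^k,z^\ell)$. Let $V_{k,\ell}^\R$ be the subspace of pairs with real coefficients. We study the polynomial map
\[
\Phi_{k,\ell}=(p_2,\ldots,p_n):V^\C_{k,\ell}\to\C^{n-1}
\]
and its restriction $V^\R_{k,\ell}\to\R^{n-1}$. Multiplication of all roots by $\sigma$ defines a dilation $\delta_\sigma$ of $V^\C_{k,\ell}$, which multiplies $p_j$ by $\sigma^j$.

\begin{lemma}\label{lem:model}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] $\Phi_{k,\ell}$ is proper with finite fibres, and $\Phi_{k,\ell}^{-1}(0)=\{0\}$. For $\ell=0$ it has a polynomial inverse.
\item[(ii)] The Jacobian of $\Phi_{k,\ell}$ is a non-zero constant times $\resultant(A,P)$. The kernel of the derivative is given by $P\dot A+2A\dot P=0$.
\item[(iii)] For $\gamma\ne0$ the fibre over $(0,\ldots,0,\gamma)$ is in bijection with the $k$-element subsets of $\{z\mid z^n=\gamma\}$. At each of its points $AP$ has $n$ distinct non-zero roots. For real $\gamma$ the real points correspond to the subsets invariant under conjugation, and $A$ has as many real roots as the subset has real elements.
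\end{enumerate}
\end{lemma}
\begin{proof}
Vandermonde's determinant gives the following fact.
\begin{enumerate}
\item[(V)] If $r_1,\ldots,r_s$ are distinct and non-zero, $s\ge1$, and all $w_i>0$, then the sums $\sum_iw_ir_i^j$ with $j=1,\ldots,s$ do not all vanish.
\end{enumerate}
Collecting equal roots, we see that $p_1=\ldots=p_n=0$ only at the origin. By homogeneity the map is proper. Its fibres are compact algebraic sets, hence finite. For $\ell=0$ Newton's identities give the inverse. This proves (i).

Differentiating the expansion of $\log(AP^2)$ at $z=\infty$ gives
\[
\frac{P\dot A+2A\dot P}{AP}=-\sum_{j\ge1}\frac{\dot p_j}{jz^j}.
\]
So the derivative of $(p_1,\ldots,p_n)$ is the Sylvester map $(\dot A,\dot P)\mapsto P\dot A+2A\dot P$ followed by a triangular map with constant non-zero diagonal. Since $p_1$ is linear in the coefficients, (ii) follows.

For (iii) replace the weight $2$ in $p_j$ by $\vartheta\in[1,2]$. Consider the equations $p_1=\ldots=p_{n-1}=0$, $p_n=\gamma$ for the ordered roots. By (V) every solution consists of $n$ distinct non-zero numbers. The Jacobian with respect to the roots is a non-zero multiple of their Vandermonde determinant, so it does not vanish. The solutions are bounded uniformly in $\vartheta$. Otherwise rescaling would give a non-zero solution of $p_1=\ldots=p_n=0$ for some $\vartheta$, contrary to (V). Hence the solutions form a finite covering of $[1,2]$. Continuation in $\vartheta$ commutes with permutations of the $\alpha_i$ and of the $\beta_i$, and for real $\gamma$ with conjugation. At $\vartheta=1$ the equations say $AP=z^n-\gamma/n$, and we label a solution by the roots of $A$ multiplied by $n^{1/n}$. Since the roots stay distinct, the number of real roots of a real $A$ is independent of $\vartheta$.
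\end{proof}

For $k=1$ the polynomials $P$ in (iii) are rescalings of the polynomial in~\cite[Lemma~1]{HKS}. A \emph{lift} of a path $y(t)$ under a map $\Phi$ is a continuous path $x(t)$ with $\Phi(x(t))=y(t)$.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item[(i)] Let $\Phi$ be a proper continuous map with finite fibres between finite-dimensional vector spaces. Let $x^i$ be paths on a compact interval such that the $\Phi\circ x^i$ are uniformly bounded and uniformly Lipschitz. Then a subsequence of the $x^i$ converges uniformly.
\item[(ii)] Every affinely parameterised segment in $\C^{n-1}$ has a lift to $V^\C_{k,\ell}$ with any prescribed initial point in the fibre, which is $C^1$ except at finitely many times.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The $x^i$ are uniformly bounded by properness. Suppose that they are not equicontinuous. Then along a sequence $|t_i-t_i'|\to0$, $x^i(t_i)\to x$ and $|x^i(t_i)-x^i(t'_i)|\ge\delta>0$. For large $i$ the arc of $x^i$ between $t_i$ and $t_i'$ meets any given sphere around $x$ of radius less than $\delta$. In the limit, each such sphere contains a point of the fibre through $x$. This is impossible, so the Arzel\`a--Ascoli theorem applies.

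(ii) The preimage of a complex line containing the segment is defined by $n-2$ equations in $\C^{n-1}$, and the map has finite fibres. So this preimage is an algebraic curve of pure dimension one. Take an irreducible component through the initial point. By properness its normalisation is a finite branched covering of the line, and we lift the segment to this covering.
\end{proof}

\section{A normal form of the Whitham flow}\label{sec:normal}
Number the roots of $a$ so that $\lambda_1,\ldots,\lambda_M$ represent the orbits of $\rho$. For $m\le M$ let $\Phi_m:V_m\to W_m$ be the map $\Phi_{k_m,\ell_m}$. We take the real version if $\lambda_m$ is real and the complex version otherwise. If $n_m=1$ both spaces are zero. Let $q=\prod(\lambda-\lambda_m)^{n_m-1}$, with the product over all roots of $a$. By~\eqref{eq:degree} we have $e'=e+1-\deg q\ge1$. Put
\[
V=V_1\times\ldots\times V_M\times\R^{e'},\qquad W=W_1\times\ldots\times W_M\times\R^{e'},
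\]
and $\Phi=(\Phi_1,\ldots,\Phi_M,\mathrm{id}):V\to W$. Both spaces have real dimension $e+1$.

For $(\tilde a,\tilde b)\in\calI(a,b)$ the function $\tilde\xi_m^2$ has $k_m+2\ell_m$ roots near $z_m=0$. Let $\zeta_m$ be their mean. Define $x_m=(A_m,P_m)\in V_m$ by requiring that $A_m(z_m-\zeta_m)$ and $P_m(z_m-\zeta_m)$ have the same roots near $0$ as $\tilde a$ and $\tilde f_m$, respectively. By Theorem~\ref{thm:manifold}, $\zeta_m$ and $x_m$ are analytic on $\calI(a,b)$.

Let $\Gamma$ be the union of all circles $\Gamma_m=\{|z_m|=2\}$. Let $E$ be the real Banach space of continuous functions $u:\Gamma\to\C$ with $u\circ\rho=\bar u$. A point of $\calI(a,b)$ determines $u\in E$ and a linear map $J:\calC\to E$, both analytically, by
\[
u=2\log(\tilde\xi_m/\xi_m),\qquad Jc=\frac{2c}{\tilde a\tilde f_m}\qquad\text{on }\Gamma_m .
\]
Since $\tilde\xi_m=\xi_m+\eta$, equation~\eqref{eq:whitham} over $\Gamma$ reads $\dot u=Jc$. Integrating in $t$ and using the identity theorem on $\Omega$, we see that a continuous curve in $\calI(a,b)$ is an integral curve if and only if
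\begin{equation}\label{eq:integral}
u(t)-u(t')=\int_{t'}^tJc\,d\tau\qquad\text{for all }t,t'.
\end{equation}
The real polynomials divisible by $q$ form a subspace $\calC_q\subset\calC$ of dimension $e'$. Choose a continuous linear map $E\to\R^{e'}$ which is an isomorphism on the image of $\calC_q$ under $J$ at $(a,b)$. We write $w$ for its value on $u$.

\begin{theorem}\label{thm:normal}
The map $x=(x_1,\ldots,x_M,w)$ is an analytic chart of $\calI(a,b)$ centred at $(a,b)$. There is an analytic family of isomorphisms $L(x):\calC\to W$ such that
\begin{equation}\label{eq:K}
du=J(x)L(x)^{-1}\,d\Phi .
\end{equation}
For continuous $c$ put $F(x)=L(x)c(x)$. Every integral curve of $c$ solves
\begin{equation}\label{eq:ode}
\frac{d}{dt}\Phi(x(t))=F(x(t)).
\end{equation}
Conversely, every continuous solution of~\eqref{eq:ode} which is $C^1$ except at finitely many times is an integral curve. For $n_m\ge2$ the last entry of the $W_m$-component $F_m(0)$ is
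\begin{equation}\label{eq:gamma}
\gamma_m=-n_m(k_m+2\ell_m)\kappa_m .
\end{equation}
\end{theorem}
\begin{proof}
On $\Gamma_m$ the function $u$ is the sum of a function holomorphic inside $\Gamma_m$ and of $\sum_i\log(1-r_i/z_m)$, where $r_i$ are the roots of $\tilde\xi_m^2$. The power sums of these roots are therefore continuous linear functions of $u$:
\[
s_{m,j}(u)=-\frac{j}{2\pi i}\oint_{\Gamma_m}z_m^{j-1}u\,dz_m\qquad(j\ge1).
\]
In particular $\zeta_m=s_{m,1}/(k_m+2\ell_m)$. The entries of $\Phi_m(x_m)$ are the power sums of the $r_i-\zeta_m$. The $j$-th one equals $s_{m,j}$ plus terms of degree at least two in $s_{m,1},\ldots,s_{m,j-1}$. Hence $\Phi(x)=\calF(u)$ for a continuous polynomial map $\calF:E\to W$. Define $L=d\calF_u\circ J$.

At $(a,b)$ the entries of $Lc$ in $W_m$ are
\begin{equation}\label{eq:L0}
-j\operatorname{Res}_{z_m=0}\,z_m^{j-1}\frac{2c}{af_m}\,dz_m,\qquad j=2,\ldots,n_m .
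\end{equation}
If they all vanish, then $c/(af_m)$ has at most a simple pole at $\lambda_m$. By symmetry the same holds at $\rho(\lambda_m)$. So $Lc=0$ implies $c\in\calC_q$, and then $c=0$ by the choice of $w$. Hence $L$ is an isomorphism near $(a,b)$. Moreover
\[
\frac{2c}{af_m}=v_c(\log\xi_m^2)=(k_m+2\ell_m)\kappa_mz_m^{-n_m}+O(z_m^{1-n_m}),
\]
so~\eqref{eq:L0} gives~\eqref{eq:gamma}.

By Theorem~\ref{thm:manifold} every tangent vector has $\dot u=Jc$ for some $c\in\calC$. Then $d\Phi\,\dot x=Lc$, which proves~\eqref{eq:K}. Suppose that a tangent vector at $(a,b)$ has $\dot x=0$. Then $c=0$, so $\dot\eta=0$ and $\dot\zeta_m=0$. Together with $\dot A_m=0$ this shows that $a$ divides $\dot a$. The normalisation gives $\dot a=0$, and $\dot\omega=d\dot\eta=0$ gives $\dot b=0$. Since the dimensions agree, $x$ is a chart.

Along an integral curve $u$ is $C^1$ with $\dot u=Jc$ by~\eqref{eq:integral}. The chain rule for $\calF(u)$ gives~\eqref{eq:ode}. Conversely, \eqref{eq:ode} and~\eqref{eq:K} give $\dot u=Jc$ wherever $x(t)$ is $C^1$. By continuity, \eqref{eq:integral} follows.
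\end{proof}

By Lemma~\ref{lem:model}(ii), equation~\eqref{eq:ode} is a regular differential equation exactly at the pairs without singular roots. Since $L$ is invertible, every smooth map $F:V\to W$ arises near $0$ from a smooth $c$.

\section{The Whitham flow through singular roots}\label{sec:flow}
Let $c$ be continuous, and let $N$ be the least common multiple of the $n_m$ belonging to singular roots, with $N=1$ if there are none. Let $\lambda_m$ be a singular root at which $c$ does not vanish, so that $\gamma_m\ne0$. Put
\[
Z_m=\Phi_m^{-1}(0,\ldots,0,\gamma_m)\subset V_m .
\]
For real $\gamma_m$ the equation $z^{n_m}=\gamma_m$ has one real solution if $n_m$ is odd. If $n_m$ is even, it has two for $\gamma_m>0$ and none for $\gamma_m<0$. Counting subsets in Lemma~\ref{lem:model}(iii) and using~\eqref{eq:gamma}, we obtain
\begin{equation}\label{eq:count}
|Z_m|=\begin{cases}
\binom{n_m}{k_m}&\text{if $\lambda_m$ is not real,}\\[3pt]
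\binom{\lfloor n_m/2\rfloor}{\lfloor k_m/2\rfloor}&\text{if $\lambda_m$ is real and not obstructive,}\\[3pt]
2\binom{n_m/2-1}{(k_m-1)/2}&\text{if $\lambda_m$ is obstructive and $\kappa_m<0$,}\\[3pt]
0&\text{if $\lambda_m$ is obstructive and $\kappa_m>0$.}
\end{cases}
\end{equation}
By Lemma~\ref{lem:model}, $\Phi_m$ has an analytic local inverse $\psi_m$ near each $x_m^0\in Z_m$. For small real $s$ and $Y_m=(Y_{m,j})_{j=2}^{n_m}$ near $F_m(0)$ define the blow up
\begin{equation}\label{eq:blowup}
X_m(s,Y_m)=\delta_{s^{N/n_m}}\,\psi_m\Big(\big(s^{N(n_m-j)/n_m}\,Y_{m,j}\big)_{j=2}^{n_m}\Big).
\end{equation}
This map is analytic, and it satisfies $X_m(0,Y_m)=0$ and $\Phi_m(X_m(s,Y_m))=s^NY_m$.

\begin{lemma}\label{lem:limit}
Let $x(t)$ be an outgoing integral curve and write $\Phi(x(t))=tY$ and $t=s^N$. Let $\lambda_m$ be a singular root at which $c$ does not vanish. Then $\delta_{t^{-1/n_m}}x_m(t)$ converges to a point $x_m^0\in Z_m$ as $t\downarrow0$. With this point, $x_m(t)=X_m(s,Y_m)$ for small $t>0$.
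\end{lemma}
\begin{proof}
By~\eqref{eq:ode} we have $Y\to F(0)$. The image of $\delta_{t^{-1/n_m}}x_m(t)$ under $\Phi_m$ is the argument of $\psi_m$ in~\eqref{eq:blowup}, and it tends to $(0,\ldots,0,\gamma_m)$. By properness the rescaled curve approaches the finite set $Z_m$. Being continuous for $t>0$, it converges to one of its points. Near this point $\psi_m$ inverts $\Phi_m$.
\end{proof}

We first treat the case in which all trajectories can be listed.

\begin{theorem}\label{thm:count}
Let $(a,b)\in\reg$, and let $c$ be smooth and not vanish at any singular root. The limits in Lemma~\ref{lem:limit} define a bijection from the germs of outgoing integral curves onto $\prod Z_m$, where the product runs over the singular roots with $m\le M$. Hence their number is the product of the numbers~\eqref{eq:count}. The same count holds for incoming curves, with the signs of the $\kappa_m$ reversed. All these curves have the following properties.
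\begin{enumerate}
\item[(i)] They are smooth functions of $|t|^{1/N}$. If $c$ is real analytic, they are convergent power series in $|t|^{1/N}$.
\item[(ii)] The roots of $a_t$ near a singular root $\lambda_m$ are $z_m=(\alpha_i+o(1))|t|^{1/n_m}$, with $k_m$ distinct non-zero constants $\alpha_i$.
\item[(iii)] If $c$ vanishes at no common root of $a$ and $b$, they lie in $\ct$ for small $t\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
It suffices to consider outgoing curves. Fix a point $(x_m^0)\in\prod Z_m$. We complete the maps~\eqref{eq:blowup} to an analytic map $X(s,Y)$ into $V$ by taking $\Phi_m^{-1}(s^NY_m)$ at the non-singular roots, and $s^N$ times the corresponding component of $Y$ in $\R^{e'}$. Then $X(0,Y)=0$ and $\Phi(X(s,Y))=s^NY$. By Theorem~\ref{thm:normal} and Lemma~\ref{lem:limit}, the outgoing curves with the given limits are exactly the curves $x=X(s,Y(s))$, where
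\begin{equation}\label{eq:BB}
s\frac{dY}{ds}=N\big(F(X(s,Y))-Y\big)\quad\text{for }s>0,\qquad\lim_{s\downarrow0}Y(s)=F(0).
\end{equation}
The graphs of these solutions are the orbits in $\{s>0\}$ of the smooth vector field
\[
s\,\partial_s+N\big(F(X(s,Y))-Y\big)\,\partial_Y
\]
which tend to the zero $(0,F(0))$ in backward time. Since $X(0,Y)=0$, the linearisation at this zero is $-N$ times the identity on $\{s=0\}$, and its remaining eigenvalue is $1$. We use the unstable manifold theorem~\cite[Section~9.2]{T}: near a hyperbolic zero of a smooth vector field, the points whose backward orbits stay nearby form a smooth submanifold tangent to the unstable eigenspace, and these orbits converge to the zero. Here this submanifold is a curve transverse to $\{s=0\}$, hence a smooth graph $Y(s)$. So~\eqref{eq:BB} has exactly one germ of solution, and it is smooth up to $s=0$. This proves the bijection and the first part of (i).

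Problem~\eqref{eq:BB} is equivalent to
\[
Y(s)=\int_0^1N\sigma^{N-1}F\big(X(\sigma s,Y(\sigma s))\big)\,d\sigma .
\]
For analytic $c$ we complexify. Since $F\circ X=F(0)+O(s)$ and $\partial_Y(F\circ X)=O(s)$, the right hand side is a contraction on the holomorphic maps from a small disc into a small closed ball around $F(0)$. Its fixed point is real for real $s$ by uniqueness. This completes (i).

The function $\zeta_m$ is linear in $u$, so it is $O(t)$ by~\eqref{eq:integral}. Now (ii) follows from Lemmas~\ref{lem:limit} and~\ref{lem:model}(iii). These lemmas also show that $A_mP_m$ has simple roots for small $t>0$. The convergence in Lemma~\ref{lem:limit} holds with the same proof at a multiple root with $\ell_m=0$ and $\kappa_m\ne0$. Under the assumption of (iii) all roots of $a_t$ therefore have $k=1$ and $\ell=0$, so $b_t$ does not vanish at them.
\end{proof}

If $c$ vanishes at a singular root, then integral curves may stay in the singular set, as they do for $c=0$. Their existence can still be decided.

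\begin{theorem}\label{thm:main}
Let $(a,b)\in\reg$, and let $c$ be continuous and not vanish at any real singular root.
\begin{enumerate}
\item[(i)] An outgoing integral curve exists if and only if $\kappa_m<0$ at every obstructive root.
\item[(ii)] An incoming integral curve exists if and only if $\kappa_m>0$ at every obstructive root.
\end{enumerate}
In particular, an integral curve passes through $(a,b)$ if and only if $a$ has no obstructive root.
\end{theorem}
\begin{proof}
It suffices to prove (i). By~\eqref{eq:count} the condition says that $Z_m\ne\emptyset$ at every real singular root. It is necessary by Lemma~\ref{lem:limit}. For the converse choose $x_m^0\in Z_m$ at each real singular root. We run Peano's existence proof in $W$ and lift the polygons to $V$.

Choose a compact neighbourhood $U$ of $0$ in the chart and $\epsilon>0$ as follows. At each real singular root, $X_m(s,Y_m)$ is defined for $0\le s\le\epsilon^{1/N}$ and $Y_m$ in the convex hull of $F_m(U)$. Moreover $\Phi^{-1}\{|y|\le C\epsilon\}\subset U$, where $C=\max_U|F|$. The latter is possible by Lemma~\ref{lem:model}(i).

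For a positive integer $i$ divide $[0,\epsilon]$ into $i$ equal intervals, and let $[t]_i$ be the left end point of the interval containing $t$. We construct, interval by interval, a polygon $y^i$ in $W$ and a lift $x^i$ with
\[
x^i(0)=0,\qquad y^i(t)=\int_0^tF\big(x^i([\tau]_i)\big)\,d\tau .
\]
Once $x^i$ is known at the left end point of an interval and lies in $U$ so far, $y^i$ is a known segment on this interval. We lift it factor by factor.
\begin{itemize}
\item At a non-real root we use Lemma~\ref{lem:lift}(ii).
\item At a real non-singular root, and on $\R^{e'}$, we use the inverse map.
\item At a real singular root we put $x_m^i(t)=X_m(t^{1/N},y^i_m(t)/t)$ for $t>0$. This is defined because $y_m^i(t)/t$ is an average of values of $F_m$ on $U$.
\end{itemize}
Since $|y^i|\le C\epsilon$, the lift stays in $U$ and the construction continues. Each $x^i$ is continuous, and $C^1$ except at finitely many times. So~\eqref{eq:K} gives
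\[
u(x^i(t))=\int_0^tJ(x^i(\tau))\,L(x^i(\tau))^{-1}F\big(x^i([\tau]_i)\big)\,d\tau .
\]
By Lemma~\ref{lem:lift}(i) a subsequence of the $x^i$ converges uniformly to a continuous curve $x$. In the limit the integrand becomes $JL^{-1}F=Jc$ along $x$. This is~\eqref{eq:integral}, so $x$ is an outgoing integral curve. At the real singular roots it is again given by the chosen maps $X_m$, so its limits in Lemma~\ref{lem:limit} are the chosen points $x^0_m$.
\end{proof}

For the sinh-Gordon equation of constant mean curvature surfaces and for the self focusing NLS equation, $\nu^2$ does not change sign along the fixed circle of $\rho$, up to a monomial factor. Then all real roots of $a$ have even order, and one wants to preserve this property.

\begin{corollary}
Let $(a,b)$ and $c$ be as in Theorem~\ref{thm:main}, and let all real roots of $a$ have even order. Then an integral curve passes through $(a,b)$. If all real roots of $a$ are singular, it can be chosen so that $a_t$ has no real roots for $t\ne0$.
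\end{corollary}
\begin{proof}
There is no obstructive root, which gives the first claim. Let $k_m$ be even and $\ell_m\ge1$. For either sign, $z^{n_m}=\pm\gamma_m$ has at least $k_m$ non-real solutions, because $\ell_m\ge2$ if $n_m$ is even. By Lemma~\ref{lem:model}(iii) we may choose, for both $c$ and $-c$, a point $x_m^0=(A,P)$ such that $A$ has no real roots. Since $\zeta_m$ is real, the second claim follows from Lemma~\ref{lem:limit}.
\end{proof}

\begin{example}
In the KdV case with $g=2$ take $a=\lambda^5-\lambda$, $b=\lambda^2-1$ and $c=1$. The roots $\pm1$ are obstructive, and the two numbers $\kappa_m$ have opposite signs. So no integral curve of $c$ or $-c$ starts or ends at $(a,b)$.
\end{example}

\section{Real singular roots at which $c$ vanishes}\label{sec:sharp}
The proof of Theorem~\ref{thm:main} relies on lifting paths. We now show that this fails for every real power sum map with $\ell\ge1$, whatever the parities of $k$ and $\ell$.

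\begin{lemma}\label{lem:nolift}
For $k,\ell\ge1$ there is a piecewise smooth path in $\R^{n-1}$ which has no lift under $\Phi=\Phi_{k,\ell}:V^\R_{k,\ell}\to\R^{n-1}$.
\end{lemma}
\begin{proof}
Call $(A,P)$ a \emph{fold point} if $A$ and $P$ have exactly one common root, and it is simple for both. Such points exist. Near a fold point let $\alpha$ and $\beta$ be the real roots of $A$ and $P$ which coincide there. By Lemma~\ref{lem:model}(ii) the Jacobian is $\alpha-\beta$ times a non-vanishing function. The kernel of $d\Phi$ is a line, on which $\dot\alpha=-2\dot\beta\ne0$. So the Jacobian has non-zero derivative along the kernel. By Whitney's normal form for such points~\cite[Chapter~III, \S4]{GG}, in suitable local coordinates
\begin{equation}\label{eq:fold}
\Phi(v_1,v_2,\ldots,v_{n-1})=(v_1^2,v_2,\ldots,v_{n-1}).
\end{equation}
At any other critical point, $A$ and $P$ have a common real quadratic factor, or a common real root which is multiple for one of them. These points form a closed semialgebraic set $\Delta$ of codimension at least two. In particular the complement of $\Delta$ is connected.

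Call a piecewise smooth path \emph{good} if its end points are regular values and none of its lifts meets a critical point. The lifts of a good path are determined by their initial points, so there are finitely many. Constant paths at regular values are good. Let $\sigma$ be a good path with the least number of lifts. We suppose that it has a lift, ending at a point $x$, and derive a contradiction.

Join $x$ to a fold point by a polygon in the complement of $\Delta$, and stop at the first critical point $x_*$. This is a fold point. Let $\tau$ be the image of the polygon, followed by a short arc into the half space omitted by~\eqref{eq:fold}. A lift of $\tau$ starting at $x$ has to follow the polygon to $x_*$, and cannot be continued from there. So there is no such lift.

For small $v\in\R^{n-1}$ let $\tau_v$ be the segment from $\Phi(x)$ to $\Phi(x)+v$, followed by the translated path $\tau+v$. By Lemma~\ref{lem:lift}(i), $\tau_v$ has no lift starting at $x$ if $v$ is small enough. The regular values form an open set, so the initial segment then consists of regular values. By Sard's theorem and a dimension count, for almost all $v$ the path $\tau+v$ misses $\Phi(\Delta)$, its corners and end points are regular values, and its smooth pieces are transverse to $\Phi$. A lift of such a path cannot meet a fold point. Indeed, in the coordinates~\eqref{eq:fold} the first entry of the path would change sign there. Hence $\tau_v$ is good, and so is $\sigma$ followed by $\tau_v$.

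Every lift of this longer path is determined by its restriction to $\sigma$, and the lift of $\sigma$ ending at $x$ does not extend. So the longer path has fewer lifts than $\sigma$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:sharp}
For $(a,b)\in\reg$ the following are equivalent.
\begin{enumerate}
\item[(i)] No singular root of $a$ is real.
\item[(ii)] For every continuous $c$ an integral curve passes through $(a,b)$.
\item[(iii)] Every smooth $c$ has an incoming or an outgoing integral curve at $(a,b)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (ii), and (ii) clearly implies (iii). Suppose that $\lambda_1$ is a real singular root. Extend the path of Lemma~\ref{lem:nolift} to a loop $\sigma:[0,1]\to W_1$ based at $0$. Reparameterise it so that all derivatives vanish at its corners and end points. Then $\sigma$ is smooth and has no lift under $\Phi_1$. By homogeneity the same holds for the loops $\sigma_i$ obtained by multiplying the entry $p_j$ of $\sigma$ by $\exp(-ji^2)$. Define $y(0)=0$ and
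\[
y(t)=\sigma_i(2^i|t|-1)\qquad\text{for }2^{-i}\le|t|\le2^{1-i},\quad i=1,2,\ldots
\]
Each derivative of $y$ decays faster than any power of $t$ at $0$, so $y$ is smooth. It has no lift on any interval $[0,\epsilon)$ or $(-\epsilon,0]$.

Let $w_1$ be the first coordinate of $\R^{e'}$. Define $F$ to have $w_1$-component $1$, $W_1$-component $y'(w_1)$, and all other components zero. By Theorem~\ref{thm:manifold} the map $c=L^{-1}F$ extends smoothly to a neighbourhood of $(a,b)$ in $\pol$. By~\eqref{eq:ode}, an incoming or outgoing integral curve of $c$ would satisfy $w_1=t$ and $\Phi_1(x_1(t))=y(t)$. This is impossible, so (iii) fails.
\end{proof}

\begin{remark}
The map $c$ in this proof is smooth but not analytic. We do not know whether an integral curve passes through $(a,b)$ for every real analytic $c$ when there are real singular roots, but none of them is obstructive. By Theorem~\ref{thm:main} only those $c$ which vanish at a real singular root are in question.
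\end{remark}

\end{document}
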